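\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs,xspace}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\EL}{\ensuremath{\mathcal{EL}}\xspace}
\newcommand{\ELO}{\ensuremath{\mathcal{ELO}}\xspace}
\newcommand{\ELOp}{\ensuremath{\mathcal{ELO}^{+}}\xspace}
\newcommand{\ELu}{\ensuremath{\mathcal{EL}^{u}}\xspace}
\newcommand{\ELpp}{\ensuremath{\mathcal{EL}^{++}}\xspace}
\newcommand{\NP}{\textsc{NP}\xspace}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\Gr}{\mathsf{G}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Self}{\mathsf{Self}}
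\newcommand{\Runs}{\mathit{Runs}}
\newcommand{\subq}{\sqsubseteq^{?}}

\title{Unification in \EL Becomes Undecidable\\
with One Nominal or One Variable in the TBox}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Unification in the description logic \EL is \NP-complete. This result has been
extended to restricted forms of negative constraints and of background
ontologies, with a view to finding redundancies in ontologies written in
OWL\,2\,EL. We prove that for OWL\,2\,EL itself the problem is undecidable.
Adding a single nominal to \EL suffices, even with only two role names, no
concept constants, and no ontology. We also prove that unification in plain \EL
is undecidable if variables may occur in the TBox, already for one variable that
occurs there once. The same holds for ground TBoxes if the universal role is
available. In all three settings, subsumption is decidable in polynomial time.
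\end{abstract}

\section{Introduction}

The description logic (DL) \EL builds concepts from concept names by conjunction
($\sqcap$), existential restriction ($\exists r.C$), and the top concept
($\top$). Subsumption in \EL can be decided in polynomial time in the presence of
a TBox, i.e., a finite set of concept inclusions. This remains true when several
further constructors are added, among them \emph{nominals} $\{o\}$, which denote
single individuals, and the \emph{universal role}~\cite{BBL05,Kro11}. The
resulting language is standardized as the profile OWL\,2\,EL~\cite{OWL}.

Baader and Narendran~\cite{BN01} proposed unification as a way of finding concepts
that have been defined twice in different terms. Suppose that an ontology
contains the two concepts
\begin{gather*}
 \mathsf{Patient}\sqcap\exists\mathsf{treated\_with}.
   (\mathsf{Antibiotic}\sqcap\exists\mathsf{approved\_by}.\{\mathsf{EMA}\}),\\
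 \mathsf{Patient}\sqcap\exists\mathsf{treated\_with}.\mathsf{Approved\_antibiotic}.
\end{gather*}
They become equivalent if $\mathsf{Approved\_antibiotic}$ is regarded as a variable
and replaced by $\mathsf{Antibiotic}\sqcap\exists\mathsf{approved\_by}.\{\mathsf{EMA}\}$.
Such a replacement is called a \emph{unifier}, and it can be offered to the
developer as a definition of the concept name.

Baader and Morawska~\cite{BM10} showed that unification in \EL is \NP-complete.
Their proof rests on \emph{locality}: a solvable problem has a unifier assembled
from the atoms of the problem. Later work moved towards the ontologies that are
used in practice. Baader, Borgwardt, and Morawska obtained \NP-algorithms for
cycle-restricted TBoxes~\cite{BBM12a}, for role hierarchies and transitive
roles~\cite{BBM12b}, and for dismatching, where negative constraints with one
ground side are allowed~\cite{BBM16}.

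The small example above already leaves the scope of these results in two ways.
First, it contains a nominal. Second, the name that is turned into a variable is
likely to occur in axioms of the ontology, such as
$\mathsf{Approved\_antibiotic}\sqsubseteq\mathsf{Reimbursable}$. The known
procedures admit no nominals, and, apart from acyclic definitions, they require
the TBox to be \emph{ground}, i.e., free of variables. In this paper we show that
neither restriction can be lifted. Unification is undecidable
\begin{enumerate}
\item in \EL with one nominal, without any TBox;
\item in \EL with respect to a TBox in which one variable occurs once; and
\item in \EL with the universal role, with respect to a ground TBox.
\end{enumerate}
It follows that unification, dismatching, and disunification are undecidable for
OWL\,2\,EL. Undecidability was known for DLs with nominals that have all Boolean
operators~\cite{WZ08}, and was recently shown for the Boolean DL
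$\mathcal{ALC}$~\cite{Paw26}. To our knowledge, it was not known for any tractable
member of the \EL family.

The three results have a common cause. The left-hand side of a subsumption can
state facts about a nominal, and these facts act like a TBox that is in force for
this subsumption only. The value of a variable can thus be read as a finite tree
in one constraint, and as an infinite tree generated from its leaves in another.
We use the first reading to impose a regular condition on the leaves. We use the
second to demand that the tree is invariant when a letter is put in front of all
its branches. Together, the two conditions describe a shift register of
unspecified length, which can check the computation of a Turing machine.

Section~\ref{sec:subsumption} fixes the logics, and Section~\ref{sec:unification}
defines unification and states the results. Section~\ref{sec:marking} isolates
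the combinatorial problem behind them and proves it undecidable. This problem is
reduced to unification with a nominal in Section~\ref{sec:nominal}, and to the
other two settings in Section~\ref{sec:tbox}. Related work is discussed in
Section~\ref{sec:related}, and Section~\ref{sec:conclusions} lists remaining
questions.

\section{Subsumption in \EL and its extensions}
\label{sec:subsumption}

\emph{Concept terms} are built from concept names, role names, and individual
names with the constructors in Table~\ref{tbl:syntax}. The logic \EL has the first
three constructors. Adding nominals gives \ELO, and adding the universal role
gives \ELu. We write \ELOp for the logic with all constructors of the table. An
\emph{interpretation} $\I$ has a non-empty domain $\Delta^\I$ and maps concept
names to subsets of $\Delta^\I$, role names to binary relations on $\Delta^\I$,
and individual names to elements of $\Delta^\I$.

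\begin{table}[t]
\centering
\caption{Concept constructors}
\label{tbl:syntax}
\smallskip
\begin{tabular}{lll}
\toprule
Name & Syntax & Semantics\\
\midrule
top & $\top$ & $\Delta^\I$\\
conjunction & $C\sqcap D$ & $C^\I\cap D^\I$\\
existential restriction & $\exists r.C$ &
  $\{d\mid (d,e)\in r^\I\text{ for some }e\in C^\I\}$\\
\midrule
nominal & $\{o\}$ & $\{o^\I\}$\\
universal role & $\exists u.C$ & $\{d\in\Delta^\I\mid C^\I\neq\emptyset\}$\\
\midrule
bottom & $\bot$ & $\emptyset$\\
self restriction & $\exists r.\Self$ & $\{d\mid (d,d)\in r^\I\}$\\
inverse role & $\exists r^-.C$ &
  $\{d\mid (e,d)\in r^\I\text{ for some }e\in C^\I\}$\\
\bottomrule
\end{tabular}
\end{table}

A \emph{TBox} $\T$ is a finite set of \emph{general concept inclusions} (GCIs)
$C\sqsubseteq D$. Its \emph{models} are the interpretations with
$C^\I\subseteq D^\I$ for all these GCIs. We write $C\sqsubseteq_\T D$ if
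$C^\I\subseteq D^\I$ holds in all models of $\T$, and omit the subscript if $\T$
is empty. For a word $w=r_1\cdots r_n$ of role names, $\exists w.C$ stands for
$\exists r_1.\cdots\exists r_n.C$. The empty conjunction is $\top$.

The \emph{syntax tree} of $C$ has, for each conjunct $\exists t.D$ of $C$ with $D$
a concept term, a $t$-edge from the root to a copy of the syntax tree of $D$.
The other conjuncts of $C$ label the root. Now assume that $C$ contains no concept
names, no $\bot$, and no individual name other than $o$. The \emph{graph}
$\Gr(C)$ is obtained from the syntax tree as follows. We turn each $r^-$-edge into
an $r$-edge in the opposite direction, delete the $u$-edges, and add an $r$-loop
at each node labeled $\exists r.\Self$. We then add a node $o$ and merge into it
all nodes labeled $\{o\}$. Paths are always directed, and we set
\[
 \W(C):=\{w\mid\text{some path in $\Gr(C)$ from the root to $o$ is labeled $w$}\}.
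\]
The following is the usual homomorphism criterion for conjunctive
queries~\cite{CM77}.

\begin{lem}\label{lem:hom}
If $C\sqsubseteq D$, then there is a homomorphism from $\Gr(D)$ to $\Gr(C)$ that
preserves the root and the node $o$. In particular, $\W(D)\subseteq\W(C)$.
\end{lem}
\begin{proof}
By induction on $D$, we have $d\in D^\I$ iff some homomorphism from $\Gr(D)$ to
$\I$ maps the root to $d$ and $o$ to $o^\I$. View $\Gr(C)$ as an interpretation.
The identity shows that its root belongs to $C$, and hence to $D$.
\end{proof}

\section{Unification}
\label{sec:unification}

The concept names are divided into \emph{variables} and \emph{constants}. Concept
terms and TBoxes without variables are \emph{ground}. A \emph{substitution}
$\sigma$ maps variables to ground concept terms of the logic under consideration.
It is applied to concept terms and TBoxes by replacing all variables.

\begin{defi}
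A \emph{unification problem} $\Gamma$ is a finite set of subsumptions $C\subq D$.
A substitution $\sigma$ is a \emph{unifier} of $\Gamma$ with respect to a TBox
$\T$ if $\sigma(C)\sqsubseteq_{\sigma(\T)}\sigma(D)$ holds for all $C\subq D$ in
$\Gamma$. If no TBox is mentioned, then $\T$ is empty.
\end{defi}

An equation $C\equiv^?D$ abbreviates two subsumptions. For ground $\T$ we have
$\sigma(\T)=\T$, which is the setting of~\cite{BBM12a}. In general, the definition
says that the subsumptions in $\Gamma$ follow from $\T$ once the definitions
$X\equiv\sigma(X)$ are added. It will not matter whether unifiers may use names
that do not occur in the input. The unifiers we construct use none, and our
soundness proofs allow them.

\begin{exa}
For every $n$, the substitution $X\mapsto\exists r^n.\{o\}$ solves
\[
 \exists r.X\sqcap\exists s.(\{o\}\sqcap\exists r.\{o\})\subq\exists r.\exists r.X,
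\]
because the left-hand side puts an $r$-loop at $o$. It does not solve
$X\subq\exists r.X$. The loop is available in the first subsumption only, even if
both belong to the same unification problem.
\end{exa}

Our results are the following.

\begin{thm}\label{thm:nominal}
Unification in \ELO is undecidable, even for problems with one nominal, two role
names, and no concept constants. For these problems, it is undecidable in every
logic between \ELO and \ELOp.
\end{thm}

\begin{thm}\label{thm:tbox}
Unification in \EL with respect to TBoxes that may contain variables is
undecidable, even if there is only one variable and it occurs only once in the
TBox.
\end{thm}

\begin{thm}\label{thm:universal}
Unification in \ELu with respect to ground TBoxes is undecidable, even if there is
only one variable.
\end{thm}

In each case, one can enumerate all substitutions and test them. Since we give
many-one reductions from the halting problem, the three problems are complete for
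the recursively enumerable sets. In particular, no computable function bounds the
size of a smallest unifier, so that no effective form of locality can hold.

\section{Marking systems}
\label{sec:marking}

All our reductions start from the following problem on words.

\begin{defi}\label{def:system}
A \emph{marking system} $\Sys=(\Sigma,N,P,R)$ consists of disjoint, finite,
non-empty sets $\Sigma$ of \emph{letters} and $N$ of \emph{markers}, a set $P$ of
\emph{productions} $B\to aB'$ with $B,B'\in N$ and $a\in\Sigma$, and a regular
language $R\subseteq\Sigma^+N$. For $L\subseteq\Sigma^*N$, let $\overline L$ be
the least superset of $L$ that contains $waB'$ whenever it contains $wB$ and
$B\to aB'$ is a production.
\begin{itemize}
\item A \emph{marking} of $\Sys$ is a function $m\colon\Sigma^n\to N$, for some
 $n\ge1$, such that $w\,m(w)\in R$ for all $w\in\Sigma^n$, and
 $m(cw)\to a\,m(wa)$ is a production for all $a,c\in\Sigma$ and
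 $w\in\Sigma^{n-1}$.
\item An \emph{invariant} of $\Sys$ is a non-empty set $L\subseteq R$ with
 $\Sigma L\subseteq\overline L$.
\end{itemize}
\end{defi}

We assume that $R$ is given by a complete deterministic automaton over $\Sigma$,
with state set $Z$, initial state $z_0$, and transition function $\eta$, together
with a set $N_z\subseteq N$ for each $z\in Z$. We set
$R_z:=\{wB\mid B\in N_{\eta(z,w)}\}$, and $R=R_{z_0}$.

Each of our reductions turns markings into unifiers, and unifiers into invariants.
The next proposition then yields undecidability.

\begin{prop}\label{prop:marking}
From a Turing machine $M$ one can compute a marking system $\Sys$ such that
\begin{enumerate}
\item if $M$ halts on the empty input, then $\Sys$ has a marking; and
\item if $\Sys$ has an invariant, then $M$ halts on the empty input.
\end{enumerate}
\end{prop}

\subsection{Comparing a word with its shift}

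Let $\Sigma$ contain a padding letter $\$$, and let $n\ge1$. For a word
$x=x_1\cdots x_{n+k}\in\$^n\Sigma^*$, we define a word over $\Sigma\times\Sigma$ by
\[
 \pi_n(x):=(x_1,x_{n+1})(x_2,x_{n+2})\cdots(x_k,x_{n+k}).
\]
A finite automaton over $\Sigma\times\Sigma$ is \emph{$n$-safe} if it accepts no
word $\pi_n(x)$ with $x\in\$^n\Sigma^*$. The next lemma is a variant of a known
encoding (see Section~\ref{sec:related}).

\begin{lem}\label{lem:shift}
From $M$ one can compute $\Sigma$ and a complete deterministic automaton
$\mathcal A$ over $\Sigma\times\Sigma$ such that $M$ halts on the empty input iff
$\mathcal A$ is $n$-safe for some even $n\ge2$.
\end{lem}
\begin{proof}
Let $M'$ be a deterministic machine with tape cells $1,2,\dots$ that starts on
cell~$1$ of the blank tape and remains on this cell in its first move. It then
simulates $M$, visits a new cell after each simulated step, and idles forever once
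$M$ has halted. Thus $M'$ always has a next move, and it visits only finitely many
cells iff $M$ halts.

A \emph{configuration on $p$ cells} is a word of $p$ tape symbols, exactly one of
which is paired with a state. We write $\alpha\vdash\beta$ if $\alpha$ and $\beta$
are configurations on the same number of cells and $M'$ passes from $\alpha$ to
$\beta$ in one move. Let $\Sigma$ consist of the symbols used in configurations
and two new letters $\#$ and $\$$. For words $y,y'$ of equal length,
$y\otimes y'$ is the word of pairs with first track $y$ and second track $y'$.
Let $\Runs$ be the set of all words
\begin{equation}\label{eq:runs}
 (\$^{p+1}\otimes\beta_0\#)\,(\alpha_1\#\otimes\beta_1\#)\cdots
 (\alpha_t\#\otimes\beta_t\#)\qquad(p,t\ge1)
\end{equation}
such that $\beta_0$ is the initial configuration on $p$ cells,
$\alpha_i\vdash\beta_i$ for $1\le i\le t$, and the head is on the last cell of
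$\beta_t$. The blocks are not required to have the same length. Each block can be
checked with finite memory, so we can compute a complete deterministic automaton
$\mathcal A$ for $\Runs$. It suffices to show, for $n\ge2$, that $\mathcal A$ is
$n$-safe iff $M'$ never visits cell $n-1$.

Assume that $\pi_n(x)$ has the form~\eqref{eq:runs}. Then $x$ is $\$^n$ followed by
the second track, and hence starts with exactly $n$ letters $\$$. The first track
is a prefix of $x$, and it starts with exactly $p+1$ letters $\$$, followed by a
different letter. Thus $n=p+1$, and $\alpha_1\#\cdots\alpha_t\#$ is a prefix of
$\beta_0\#\cdots\beta_t\#$. This gives $\alpha_i=\beta_{i-1}$ for all $i$.
Consequently $\beta_0\vdash\dots\vdash\beta_t$, and $M'$ visits cell $p=n-1$.

Conversely, let $t\ge1$ be least such that the head is on cell $n-1$ after $t$
moves. Let $\beta_0,\dots,\beta_t$ be the configurations up to this time, written
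on $n-1$ cells. Then $\pi_n(\$^n\beta_0\#\cdots\beta_t\#)\in\Runs$.
\end{proof}

\subsection{From automata to marking systems}

\begin{proof}[Proof of Proposition~\ref{prop:marking}]
Let the automaton $\mathcal A$ of Lemma~\ref{lem:shift} have state set $Q$,
initial state $q_0$, transition function $\delta$, and final states $Q_f$. We
define $\Sys$ as follows.
\begin{itemize}
\item The markers are the pairs $(S,c)$ with $S\subseteq Q\setminus Q_f$ and
 $c\in\Sigma$.
\item $(S,c)\to a\,(S',c')$ is a production iff $\delta(q,(a,c))\in S$ for all
 $q\in S'$.
\item $R$ contains $w\,(S,c)$ iff $|w|$ is even, $w$ starts with $c$, and
 $q_0\in S$ in case $w\in\$^*$.
\end{itemize}
The \emph{window} of $x=x_1\cdots x_{n+k}\in\$^n\Sigma^*$ is the word
$x_{n+k}\cdots x_{k+1}$, i.e., the last $n$ letters in reverse order. If $x$ has
the window $wa$, then $xc$ has the window $cw$, and
\begin{equation}\label{eq:window}
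 \pi_n(xc)=\pi_n(x)\,(a,c).
\end{equation}

(1) Assume that $\mathcal A$ is $n$-safe, where $n\ge2$ is even. For
$w\in\Sigma^n$, let
\[
 S(w):=\{\delta(q_0,\pi_n(x))\mid x\in\$^n\Sigma^*\text{ has the window }w\}.
\]
This set contains no final state. Hence $m(w):=(S(w),c)$, where $c$ is the first
letter of $w$, is a marker. Since $\pi_n(\$^n)$ is empty, we have
$q_0\in S(\$^n)$, and so $w\,m(w)\in R$ for all $w$. By~\eqref{eq:window}, the
required productions belong to $P$. Thus $m$ is a marking.

(2) Let $L$ be an invariant, and let $n$ be the least length of a word $w$ with
$wB\in L$ for some $B$. Then $n\ge2$ is even. We first show the following.
\begin{quote}
$(*)$\quad If $wa\,(S',c')\in L$ with $|wa|=n$, then for every $c\in\Sigma$ there
is a word $cw\,(S,c)\in L$ such that $\delta(q,(a,c))\in S$ for all $q\in S'$.
\end{quote}
Indeed, $cwa\,(S',c')\in\overline L$ is derived from some $vB\in L$, where $v$ is a
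prefix of $cwa$. Since $|v|$ is even and $n\le|v|\le n+1$, we have $v=cw$.
Therefore $B\to a\,(S',c')$ is a production. As $vB\in R$, the second component of
$B$ is $c$. This proves~$(*)$.

Applying $(*)$ $n$ times with $c=\$$, we find a word $\$^n(S,\$)\in L$, and
$q_0\in S$ holds by the definition of $R$. By induction on $|x|$, using $(*)$
and~\eqref{eq:window}, every $x\in\$^n\Sigma^*$ has a window $w$ such that $L$
contains a word $w\,(S,c)$ with $\delta(q_0,\pi_n(x))\in S$. Markers contain no
final states, and thus $\mathcal A$ is $n$-safe.
\end{proof}

\subsection{Markings as concept terms}
\label{sec:trees}

From now on, $\Sys=(\Sigma,N,P,R)$ is an arbitrary marking system. We regard its
letters as role names and its markers as concept constants, and set
\[
 \T_P:=\{B\sqsubseteq\exists a.B'\mid B\to aB'\text{ is a production}\}.
\]
Given a marking $m\colon\Sigma^n\to N$, we define \EL concept terms $C_w$ for
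$|w|\le n$ by
\[
 C_w:=m(w)\quad\text{if }|w|=n,\qquad\qquad
 C_w:=\bigsqcap_{a\in\Sigma}\exists a.C_{wa}\quad\text{if }|w|<n.
\]
Thus $C_\varepsilon$ is the complete $\Sigma$-branching tree of depth $n$, with
its leaves labeled by $m$.

\begin{lem}\label{lem:tree}
For every $c\in\Sigma$, we have
$C_\varepsilon\sqsubseteq_{\T_P}\exists c.C_\varepsilon$.
\end{lem}
\begin{proof}
We show $C_{cw}\sqsubseteq_{\T_P}C_w$ for $|w|<n$ by downward induction on $|w|$.
If $|w|=n-1$, then $\T_P$ contains $m(cw)\sqsubseteq\exists a.m(wa)$ for every
$a\in\Sigma$. If $|w|<n-1$, the claim follows from
$C_{cwa}\sqsubseteq_{\T_P}C_{wa}$ for all $a\in\Sigma$. Hence
$C_\varepsilon\sqsubseteq\exists c.C_c\sqsubseteq_{\T_P}\exists c.C_\varepsilon$.
\end{proof}

\section{Reducing marking systems to unification in \ELO}
\label{sec:nominal}

We now have to express $\Sys$ with two role names $r,s$ and one nominal $\{o\}$.
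All leaves of the tree $C_\varepsilon$ will be the same element $o$, so the marker
of a leaf cannot be stored at the leaf. We store it in the position at which the
branch ends.

Let $N=\{B_1,\dots,B_k\}$ and $\Sigma=\{a_1,\dots,a_\ell\}$. We encode letters and
markers by
\[
 h(a_i):=r^ks^i,\qquad h(B_j):=r^j,
\]
and extend $h$ to words. This map is injective on $\Sigma^*N$. The code of a marker
is a prefix of the code of every letter, and a production can be applied by
completing this prefix. For this purpose, let
\[
 \Lambda:=\{r^{k-j}s^ir^{j'}\mid B_j\to a_iB_{j'}\text{ is a production}\}.
\]

\begin{lem}\label{lem:decode}
Let $x,y\in\Sigma^*N$. If $h(y)\in h(x)\Lambda^*$, then $y\in\overline{\{x\}}$.
\end{lem}
\begin{proof}
Let $h(y)=h(x)\lambda_1\cdots\lambda_t$ with $\lambda_1,\dots,\lambda_t\in\Lambda$.
We use induction on $t$. For $t=0$, injectivity yields $x=y$. Otherwise, let
$x=wB_p$, and let $\lambda_1=r^{k-j}s^ir^{j'}$ stem from $B_j\to a_iB_{j'}$. The
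word $h(w)$ is empty or ends in $s$. Hence the maximal block of letters $r$ that
precedes the first $s$ of $\lambda_1$ has length $p+k-j$. In $h(y)$, every maximal
block of letters $r$ that is followed by $s$ has length $k$, so $p=j$. Therefore
$x':=wa_iB_{j'}$ belongs to $\overline{\{x\}}$ and satisfies
$h(x')=h(x)\lambda_1$, and the induction hypothesis applies to $x'$.
\end{proof}

We need the following ground concept terms:
\begin{align*}
 E&:=\{o\}\sqcap\bigsqcap_{\lambda\in\Lambda}\exists\lambda.\{o\}, &
 F_r&:=\{o\}\sqcap U\sqcap\bigsqcap_{i=1}^{\ell}\exists r^ks^i.\{o\},\\
 U&:=\bigsqcap_{j=1}^{k}\exists r^j.\{o\}, &
 F_s&:=U\sqcap\exists r.\Bigl(\{o\}\sqcap\bigsqcap_{i=1}^{\ell}\exists s^i.U\Bigr).
\end{align*}
The term $E$ makes the productions available as cycles at $o$. The terms $F_r$ and
$F_s$ prevent a unifier from attaching such cycles itself.

\begin{defi}\label{def:gamma}
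The unification problem $\Gamma_\Sys$ has the variables $X$ and $Y_z$ for $z\in Z$,
and contains the following subsumptions.
\begin{enumerate}
\item[(I)] \emph{No statements about $o$.} For every variable $V$:
 \[ F_r\subq V\quad\text{and}\quad F_s\subq V. \]
\item[(II)] \emph{The regular condition.} $Y_{z_0}\subq X$, and for every $z\in Z$:
 \[
 \bigsqcap_{B\in N_z}\exists h(B).\{o\}\ \sqcap\
 \bigsqcap_{a\in\Sigma}\exists h(a).Y_{\eta(z,a)}\ \subq\ Y_z.
 \]
\item[(III)] \emph{Invariance.} For every $c\in\Sigma$:
 \[ \exists r.X\sqcap\exists s.E\ \subq\ \exists r.\exists h(c).X. \]
\end{enumerate}
\end{defi}

\subsection{Soundness}
\label{sec:soundness}

Let $\sigma$ be a unifier of $\Gamma_\Sys$ in \ELOp. We first remove all names other
than $r$, $s$, and $o$ from its range. We replace every other nominal by $\{o\}$,
and every concept name and every restriction on another role name or its inverse
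by $\bot$. This amounts to considering only interpretations in which all
individual names denote $o^\I$ and the other names are empty, and so $\sigma$
remains a unifier. A term of \ELOp that contains $\bot$ is unsatisfiable. Since
$F_r$ is satisfiable, (I) shows that no $\sigma(V)$ contains $\bot$. Hence the
graphs $\Gr(\sigma(V))$ are defined.

\begin{lem}\label{lem:clean}
For every variable $V$, the graph $\Gr(\sigma(V))$ has no edge leaving $o$ and no
directed cycle.
\end{lem}
\begin{proof}
By (I) and Lemma~\ref{lem:hom}, this graph has homomorphisms into $\Gr(F_r)$ and
$\Gr(F_s)$ that preserve $o$. All edges leaving $o$ are $r$-edges in $\Gr(F_r)$ and
$s$-edges in $\Gr(F_s)$. Hence no edge leaves $o$ in $\Gr(\sigma(V))$, and no
directed cycle passes through $o$. Since $\Gr(F_s)$ has no loops, $\Gr(\sigma(V))$
has none either. Any other cycle that avoids $o$ would be a cycle in the syntax
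tree of $\sigma(V)$, which is impossible.
\end{proof}

\begin{lem}\label{lem:sound}
The marking system $\Sys$ has an invariant.
\end{lem}
\begin{proof}
We write $\W_V$ for $\W(\sigma(V))$. In the terms of (II) and (III), variables occur
only at leaves of the syntax tree. Applying $\sigma$ attaches a copy of
$\Gr(\sigma(V))$ to each such leaf, and these copies share only the node $o$. By
Lemma~\ref{lem:clean}, they contribute no edge leaving $o$.

In particular, no edge leaves $o$ on the left-hand sides of (II).
Lemma~\ref{lem:hom} therefore yields $\W_X\subseteq\W_{Y_{z_0}}$ and
\[
 \W_{Y_z}\subseteq\{h(B)\mid B\in N_z\}\cup
 \bigcup_{a\in\Sigma}h(a)\,\W_{Y_{\eta(z,a)}}.
\]
By induction on the length of words, $\W_{Y_z}\subseteq h(R_z)$ holds for all
$z\in Z$. Thus $\W_X=h(L)$ for some set $L\subseteq R$.

On the left-hand side of (III), the edges leaving $o$ are those of $E$, and so the
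paths from $o$ to $o$ are labeled by the words in $\Lambda^*$. Lemma~\ref{lem:hom}
yields
\[
 r\,h(c)\,\W_X\subseteq r\,\W_X\Lambda^*\cup s\,\Lambda^*.
\]
Hence $h(cL)\subseteq h(L)\Lambda^*$ for all $c\in\Sigma$, and
$\Sigma L\subseteq\overline L$ follows by Lemma~\ref{lem:decode}.

It remains to show that $L$ is not empty. By Lemma~\ref{lem:clean}, the paths from
the root of $\Gr(\sigma(X))$ have a maximal length $d$. If $L$ were empty, none of
them would reach $o$. On the left-hand side of (III), every path from the root
that starts with an $r$-edge would then have length at most $d+1$. The right-hand
side has such a path of length $d+1+|h(c)|$, which contradicts
Lemma~\ref{lem:hom}.
\end{proof}

\subsection{Completeness}

For an \EL concept term $C$ over $\Sigma$ and $N$, let $C^h$ be the \ELO concept
term obtained by replacing each $\exists a$ by $\exists h(a)$ and each marker $B$
by $\exists h(B).\{o\}$. For an interpretation $\I$, let $\I^h$ have the same
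domain, interpret each $a\in\Sigma$ as the composition of roles along $h(a)$, and
interpret each $B\in N$ as $(\exists h(B).\{o\})^\I$. Then $C^{\I^h}=(C^h)^\I$.

\begin{lem}\label{lem:complete}
If $\Sys$ has a marking, then $\Gamma_\Sys$ has a unifier in \ELO.
\end{lem}
\begin{proof}
Let $m\colon\Sigma^n\to N$ be a marking and $C_w$ the terms of
Section~\ref{sec:trees}. We define
\[
 \sigma(X):=C_\varepsilon^h,\qquad
 \sigma(Y_z):=\bigsqcap\{C_w^h\mid |w|\le n,\ \eta(z_0,w)=z\}.
\]

For (I), we show that $F_r\sqsubseteq C^h$ and $F_s\sqsubseteq C^h$ hold for all
\EL concept terms $C$ over $\Sigma$ and $N$. Assume that $F_s^\I\neq\emptyset$.
Then $o^\I$ has, for each $i$, an $s^i$-path into $U^\I$, and every element of
$U^\I$ has an $r^j$-path to $o^\I$ for $1\le j\le k$. In $\I^h$, every element of
$U^\I$ thus belongs to all markers and has an $a$-successor in $U^\I$ for every
$a\in\Sigma$. By induction on $C$, we obtain
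$F_s^\I\subseteq U^\I\subseteq C^{\I^h}$. The same argument works for $F_r$, with
$\{o^\I\}$ in place of $U^\I$.

For (II), $\sigma(X)$ is a conjunct of $\sigma(Y_{z_0})$. Now consider a conjunct
$C_w^h$ of $\sigma(Y_z)$. If $|w|=n$, then $w\,m(w)\in R$ means that $m(w)\in N_z$,
and so $C_w^h$ is a conjunct of the left-hand side. If $|w|<n$, then $C_w^h$ is
the conjunction of the terms $\exists h(a).C_{wa}^h$, and $C_{wa}^h$ is a conjunct
of $\sigma(Y_{\eta(z,a)})$.

For (III), let $\I$ be an interpretation in which the left-hand side is non-empty.
Then $o^\I\in E^\I$. If $B_j\to a_iB_{j'}$ is a production, every $r^j$-path to
$o^\I$ can be continued by the cycle $r^{k-j}s^ir^{j'}$, which gives a path to
$o^\I$ labeled $h(a_i)h(B_{j'})$. Hence $\I^h$ is a model of $\T_P$. By
Lemma~\ref{lem:tree}, we have
$\sigma(X)^\I\subseteq(\exists h(c).\sigma(X))^\I$, and so the subsumption holds
in~$\I$.
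\end{proof}

Now let $\Sys$ be the marking system that Proposition~\ref{prop:marking} provides
for $M$. If $M$ halts, then $\Gamma_\Sys$ has a unifier in \ELO by
Lemma~\ref{lem:complete}. If $\Gamma_\Sys$ has a unifier in \ELOp, then $M$ halts
by Lemma~\ref{lem:sound}. This proves Theorem~\ref{thm:nominal}.

\subsection{Consequences}

\begin{cor}
In \ELpp~\cite{BBL05} and in OWL\,2\,EL, unification, dismatching, and
disunification are undecidable, even with respect to the empty ontology.
\end{cor}
\begin{proof}
Unification is a special case of the other two problems. Both languages contain
\ELO, and the only concept terms they offer beyond those of \ELOp arise from
restrictions on data values. If all data property names are interpreted as empty,
each such restriction is equivalent to $\top$ or $\bot$. They can therefore be
removed from a unifier as at the beginning of Section~\ref{sec:soundness}.
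\end{proof}

In ontologies, nominals mostly occur in the form $\exists r.\{o\}$. It does not
help to allow only this form in the input.

\begin{cor}
Unification in \ELO is undecidable for problems that consist of subsumptions
between \EL concept terms and the single equation
$\exists r.O\equiv^?\exists r.\{o\}$, where $O$ is a variable.
\end{cor}
\begin{proof}
Replace $\{o\}$ by a new variable $O$ throughout $\Gamma_\Sys$, and add the
equation. It suffices to show that the equation forces $\sigma(O)\equiv\{o\}$.
Consider an interpretation with a single edge, an $r$-edge from another element to
$o^\I$, in which all concept names are empty and no other individual name denotes
$o^\I$. It shows that $\exists r.\{o\}\sqsubseteq\exists r.\sigma(O)$ can hold only
if $\sigma(O)$ is a conjunction of copies of $\{o\}$ and $\top$. The converse
subsumption excludes $\sigma(O)\equiv\top$.
\end{proof}

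Decidability is regained if the restriction is also imposed on unifiers. Call an
\ELO concept term \emph{safe} if all its nominals occur in subterms
$\exists r.\{o\}$.

\begin{prop}
It is \NP-complete to decide whether a unification problem built from safe terms
has a unifier whose range consists of safe terms.
\end{prop}
\begin{proof}
For a safe term $C$, obtain $C'$ by replacing each $\exists r.\{o\}$ by a new
constant $H_{r,o}$. Let $\T$ consist of the GCIs
$H_{r,o}\sqsubseteq\exists r.\top$. We claim that $C\sqsubseteq D$ iff
$C'\sqsubseteq_\T D'$. For the ``if'' direction, interpret $H_{r,o}$ as
$\exists r.\{o\}$. For the converse, extend a model of $\T$ by a new element for
each $o$, with an $r$-edge from every element of $H_{r,o}$. The new elements
satisfy only safe terms equivalent to $\top$, and the sources of the new edges
already had $r$-successors. Hence an old element belongs to $C$ in the extension
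iff it belonged to $C'$ before.

Constants $H_{r,o}$ that occur in a unifier but not in the problem can be replaced
by $\exists r.\top$, so $\T$ can be taken to be of linear size. It is ground and
\emph{cycle-restricted}, i.e., $C\sqsubseteq_\T\exists w.C$ never holds for a
non-empty word $w$. Unification in \EL with respect to such TBoxes is in
\NP~\cite{BBM12a}. Hardness is inherited from \EL~\cite{BM10}.
\end{proof}

\section{Reducing marking systems to unification modulo a TBox}
\label{sec:tbox}

We now use the letters and markers of $\Sys$ directly as role names and concept
constants. We add role names $g_1,g_2$ and constants $A$ and $K^i_z$ for
$i\in\{1,2\}$ and $z\in Z$. The idea is to switch on the productions only after the
regular condition has been verified without them.

\begin{defi}\label{def:tbox}
The TBox $\T_\Sys$ consists of the following GCIs, for $i\in\{1,2\}$, $z\in Z$, and
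all productions $B\to aB'$:
\begin{align}
 K^i_z&\sqsubseteq\bigsqcap_{B\in N_z}B\ \sqcap\
   \bigsqcap_{a\in\Sigma}\exists a.K^i_{\eta(z,a)},\tag{a}\\
 \top&\sqsubseteq\exists g_i.K^i_{z_0},\tag{b}\\
 X&\sqsubseteq A,\tag{c}\\
 B\sqcap\exists g_1.A\sqcap\exists g_2.A&\sqsubseteq\exists a.B'.\tag{d}
\end{align}
The unification problem $\Gamma'_\Sys$ contains
$\top\subq\exists g_1.A\sqcap\exists g_2.A$ and, for every $c\in\Sigma$, the
subsumption $X\subq\exists c.X$.

For the universal role, the ground TBox $\T^u_\Sys$ consists of (a) and the GCIs
$B\sqcap\exists u.A\sqsubseteq\exists a.B'$ for all productions $B\to aB'$. The
problem $\Gamma^u_\Sys$ contains $K^1_{z_0}\subq X$, $K^2_{z_0}\subq X$, and, for
every $c\in\Sigma$, the subsumption $A\sqcap X\subq\exists c.X$.
\end{defi}

The GCIs (a) describe two copies of the automaton for $R$. With only one copy, a
unifier could use the constants $K^i_z$ to denote an infinite tree.

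\subsection{Soundness}

Let $\I$ be the interpretation with domain $\{1,2\}\times Z$ and
\begin{align*}
 (K^i_z)^\I&:=\{(i,z)\}, &
 a^\I&:=\{((i,z),(i,\eta(z,a)))\mid i\in\{1,2\},\ z\in Z\},\\
 B^\I&:=\{(i,z)\mid B\in N_z\}, &
 g_i^\I&:=\Delta^\I\times\{(i,z_0)\},
\end{align*}
for $a\in\Sigma$ and $B\in N$. All other names, including $A$, are empty. This
interpretation satisfies (a) and~(b).

\begin{lem}\label{lem:model}
Let $C$ be a ground \ELu concept term with $(1,z_0),(2,z_0)\in C^\I$. Assume that,
for all $c\in\Sigma$, the GCI $C\sqsubseteq\exists c.C$ holds in every model of
\textup{(a)}, \textup{(b)}, $\T_P$, and $\top\sqsubseteq A$. Then $\Sys$ has an
invariant.
\end{lem}
\begin{proof}
Let $T$ be the part of the syntax tree of $C$ that is reachable from the root $d$
along edges labeled by letters from $\Sigma$. Consider a node of $T$ that is
reached by the word $w$. Since the roles from $\Sigma$ are functional in $\I$, the
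subterm at this node holds at both $(1,\eta(z_0,w))$ and $(2,\eta(z_0,w))$. No
constant $K^i_z$ holds at both elements. Hence each conjunct of this subterm other
than $\top$ is one of the following:
\begin{itemize}
\item a marker from $N_{\eta(z_0,w)}$;
\item a restriction $\exists a.D$ with $a\in\Sigma$;
\item a restriction $\exists g_i.D$ with $(i,z_0)\in D^\I$; or
\item a restriction $\exists u.D$ with $D^\I\neq\emptyset$.
\end{itemize}
In particular, the set
\[
 L:=\{wB\mid\text{some node of $T$ that is reached by $w$ is labeled $B$}\}
\]
is contained in $R$.

We construct an interpretation $\J$ from the disjoint union of $T$, $\I$, and one
new element $e_B\in B^\J$ for each marker $B$. For each production $B\to aB'$, we
add an $a$-edge from every element of $B^\J$ to $e_{B'}$. We also add a $g_i$-edge
from every element to $(i,z_0)$, and we put all elements into $A^\J$. Then $\J$ is
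a model of (a), (b), $\T_P$, and $\top\sqsubseteq A$. Since $\J$ extends $\I$, we
have $D^\I\subseteq D^\J$ for all $D$. The conjuncts of the last two kinds above
therefore hold everywhere in $\J$, and thus $d\in C^\J$. By assumption,
$d\in(\exists c.C)^\J$ for all $c\in\Sigma$.

A path in $\J$ that starts at $d$ and uses only roles from $\Sigma$ first runs
in $T$. It can leave $T$ only at a node labeled by a marker, and then continues
through the elements $e_B$, following productions. Hence, if such a path is labeled
$w$ and ends in $B^\J$, then $wB\in\overline L$. From $d\in(\exists c.C)^\J$ we thus
obtain $cL\subseteq\overline L$. Finally, if $L$ were empty, all these paths would
stay in $T$. But $d\in(\exists c.C)^\J$ requires one whose length exceeds the height
of $T$.
\end{proof}

\begin{lem}\label{lem:tbox-sound}
If $\Gamma'_\Sys$ has a unifier with respect to $\T_\Sys$, or $\Gamma^u_\Sys$ has a
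unifier with respect to $\T^u_\Sys$, then $\Sys$ has an invariant.
\end{lem}
\begin{proof}
Let $\sigma$ be the unifier and $C:=\sigma(X)$. Every model of (a), (b), $\T_P$, and
$\top\sqsubseteq A$ is a model of $\sigma(\T_\Sys)$ and of $\T^u_\Sys$. In both
cases, it therefore satisfies $C\sqsubseteq\exists c.C$ for all $c\in\Sigma$. By
Lemma~\ref{lem:model}, it remains to show that $(1,z_0),(2,z_0)\in C^\I$.

In the second case, this follows from the subsumptions $K^i_{z_0}\subq X$, because
$A^\I=\emptyset$ makes $\I$ a model of $\T^u_\Sys$.

In the first case, let $\I'$ be obtained from $\I$ by setting $A^{\I'}:=C^\I$. If $A$
occurs in $C$, then $C^\I=\emptyset$ and $\I'=\I$. Otherwise, the change does not
affect $C$. Either way, $C^{\I'}=A^{\I'}$, and so $\I'$ satisfies (a), (b), and the
instance $C\sqsubseteq A$ of (c). Assume that $(i,z_0)\notin C^\I$ for some $i$.
Then $\exists g_i.A$ is empty in $\I'$, and the GCIs (d) hold vacuously. Thus $\I'$
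is a model of $\sigma(\T_\Sys)$ that violates
$\top\sqsubseteq\exists g_1.A\sqcap\exists g_2.A$. This is impossible, since
$\sigma$ is a unifier.
\end{proof}

\subsection{Completeness}

\begin{lem}\label{lem:tbox-complete}
If $\Sys$ has a marking, then $X\mapsto C_\varepsilon$ is a unifier of
$\Gamma'_\Sys$ with respect to $\T_\Sys$, and of $\Gamma^u_\Sys$ with respect to
$\T^u_\Sys$.
\end{lem}
\begin{proof}
The GCIs (a) entail $K^i_{\eta(z_0,w)}\sqsubseteq C_w$ for $|w|\le n$. This follows
by downward induction on $|w|$, where the case $|w|=n$ holds because
$w\,m(w)\in R$. In particular, they entail $K^i_{z_0}\sqsubseteq C_\varepsilon$.

Let $\sigma(X)=C_\varepsilon$. By (b) and (c), every model of $\sigma(\T_\Sys)$
satisfies $\top\sqsubseteq\exists g_1.A\sqcap\exists g_2.A$. By (d), it is then a
model of $\T_P$. Similarly, every model of $\T^u_\Sys$ in which $A$ is non-empty is
a model of $\T_P$. In both cases, Lemma~\ref{lem:tree} yields the remaining
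subsumptions.
\end{proof}

Together with Proposition~\ref{prop:marking}, Lemmas~\ref{lem:tbox-sound}
and~\ref{lem:tbox-complete} prove Theorems~\ref{thm:tbox} and~\ref{thm:universal}.

\section{Related work}
\label{sec:related}

The closest earlier results are due to Wolter and Zakharyaschev~\cite{WZ08}. They
proved that unification is undecidable in the modal logic $\mathsf K$ with the
universal modality, and in $\mathsf K$ with two modalities and nominals. The
latter covers Boolean DLs such as $\mathcal{ALCO}$. Pawlowski~\cite{Paw26} recently
proved undecidability for $\mathsf K$ itself. These proofs use negation and
disjunction in the problems and in the unifiers, which make a case distinction on
the model at hand. Neither is available in \ELO, which is the strictly positive
fragment of multimodal $\mathsf K$ with nominals. Since the range of substitutions
changes with the logic, these results neither imply ours nor follow from them.

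On the decidable side, besides~\cite{BM10,BBM12a,BBM12b,BBM16}, two problems are
known to be \NP-complete for \EL with arbitrary ground TBoxes: matching~\cite{BM14},
and hybrid unification, where unifiers may be cyclic definitions~\cite{BFM13}.
Reading subsumptions as inclusions between languages of role words goes back
to~\cite{BN01}, and was used for \EL without the top concept in~\cite{BBBM11}. It
is also well known that a concept with nominals can have global consequences as
soon as it is non-empty. Kazakov, Kr\"otzsch, and Siman\v{c}\'ik~\cite{KKS12} discuss
the effect of this on subsumption algorithms, and single out the safe uses of
nominals.

Unification with respect to a TBox with variables is a form of rigid
$E$-unification, in which the substitution is also applied to the axioms. For free
function symbols and one set of axioms and one goal, that problem is
\NP-complete~\cite{GNPS90}. It becomes undecidable if several goals, each with its
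own axioms, have to be solved simultaneously~\cite{DV96}. In
Theorem~\ref{thm:tbox}, all subsumptions share one TBox. Checking a computation by
letting an automaton compare a word with a shifted copy of itself is the shifted
pairing technique, which Plaisted~\cite{Pla95} used for simultaneous rigid
$E$-unification. Lemma~\ref{lem:shift} applies this idea. It is close to a theorem
of Endrullis, Shallit, and Smith~\cite{ESS17}, who ask whether some shifted pair is
accepted, whereas we ask for a shift at which none is.

\section{Conclusions}
\label{sec:conclusions}

We have shown that unification in \EL becomes undecidable when a single nominal is
added, when a single variable may occur in the TBox, or when the universal role is
combined with a ground TBox. A complete unification procedure for OWL\,2\,EL that
always terminates therefore does not exist. Tools for this language have to
restrict the unifiers they look for, for example to local or to safe ones.

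Our reductions do not apply to plain \EL with a ground TBox. In particular, this
paper does not answer the questions on general disunification and on unrestricted
ground TBoxes that were posed in~\cite{BBM16} and~\cite{BBM12a}. It also raises two
new ones. In \EL, several subsumptions can be combined into one by means of new
role names. This fails in \ELO, because their statements about $o$ would be merged,
and we do not know whether a single \ELO equation can be solved effectively. We
also do not know whether Theorem~\ref{thm:tbox} remains true if variables may occur
only on the right-hand sides of GCIs.

\end{document}
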